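# A short proof of the index theorem in spaces of manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-contained proof of Ebert's index theorem for families of noncompact manifolds and Dirac operators linear over a graded Real C\*-algebra. The analysis reduces to one family of smoothing operators. The comparison of the two indices reduces to one explicit isometry. We use no local–global principle, no twisted K-theory and no delooping theorem for spaces of manifolds.

## 1. Introduction

Ebert [E1] extended the family index of Dirac operators to a weak map from a spectrum of noncompact manifolds to the K-theory spectrum. He proved that on the Madsen–Tillmann spectrum this map is the Thom class. His theorem contains the Dirac-operator cases of the index theorems of Atiyah–Singer [AS] and Mishchenko–Fomenko [MF]. To my knowledge, his is the only proof in this generality.

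That proof has three parts. What is new here is a more elementary replacement for each.

**Analysis.** Ebert imports self-adjointness and compactness of resolvents from a separate paper [E2, Theorems 1.14 and 2.40]. There, self-adjointness rests on the local–global principle [KL], localisation to Hilbert bundles, and weak compactness. An earlier self-adjointness theorem is in [HPS]. The approximate-identity criterion of [vdD, §2] also uses the local–global principle, and assumes regularity.

We instead write down an approximate solution of the resolvent equation (Lemma 1). The smoothing operators that occur in it also give compactness, and families need no separate treatment.

**Comparison of the indices.** Ebert introduces twisted K-cycles and their Thom homomorphism. He then conjugates by a Clifford rotation and uses the equivariant index of the Bott–Dirac operator.

We show directly that the topological index cycle is a summand of the analytic one, with invertible complement. The inclusion is formula (6).

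**Homotopy theory.** Ebert derives the stable equivalence of the two geometric spectra from the delooping theorem of Galatius and Randal-Williams [GRW, Theorem 3.13], together with connectivity estimates. We replace both by cofinality.

Several classical devices remain. The commutator estimate is Friedrichs' [F], and the elliptic estimate is Gårding's. The operator inequality in Lemma 1 is used as in Douglas' factorisation lemma [Do]. The Gaussian ground state and the rescaling homotopy are familiar from [W] and [HG]. Zooming in on a nearest point comes from [G] and [GRW, Theorem 3.22]. We prove what we need of these. We assume only the basic formalism of sheaves, continuous fields and Hilbert modules, and the Hermite basis of $L^2(\mathbb R^d)$.

## 2. The theorem

The definitions are those of [E1], with one sign fixed as explained at the end of this section. Fix $d\ge0$ and a graded Real C\*-algebra $A$, unital as in [E2]. Modules are graded and Real. Clifford actions and Dirac operators are Real.

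### Sheaves

We work with pointed sheaves $\mathcal F$ on smooth manifolds $X$, and their representing spaces $|\mathcal F|$. A *concordance* is an element of $\mathcal F(X\times\mathbb R)$, with ends at $0$ and $1$. A natural concordance gives a homotopy. We use two facts from [MW, §2.4 and Appendix A].

* Homotopy classes of maps $X\to|\mathcal F|$ are concordance classes, and likewise relative to a closed subset.
* **Lifting criterion.** A map $\mathcal F\to\mathcal G$ is a weak equivalence if the following holds. Whenever $z\in\mathcal G(X)$ has a lift near a closed set $Y$, that germ of a lift extends over $X$ after a concordance of $z$ which is stationary near $Y$.

Loops are parametrised by $t\in[-\infty,\infty]$, with collars attached. The loops below equal the base point for $t\notin\mathbb R$. A *weak map* of spectra is a sequence of pointed maps commuting with the structure maps up to pointed homotopy.

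### Manifolds

A *Clifford bundle* over a Euclidean vector bundle $V$ is a smooth bundle $E$ of finitely generated projective Hilbert $A$-modules with a linear map $c:V\to\operatorname{End}_A(E)$. Each $c(v)$ is odd and skew-adjoint, and $c(v)^2=-|v|^2$.

An element of $\mathrm{GRW}_n(X)$ consists of:

* a closed submanifold $M\subset X\times\mathbb R^\infty$, locally over $X$ contained in some $X\times\mathbb R^k$, whose projection $\pi:M\to X$ is a submersion with $d$-dimensional fibres;
* a metric on the vertical tangent bundle $T_vM$, and a Clifford bundle $E$ over $T_vM$.

We require $(\pi,f):M\to X\times\mathbb R^n$ to be proper, where $f$ denotes the first $n$ coordinates. The base point is the empty manifold. The structure map $\operatorname{scan}$ inserts $t$ as a new $(n+1)$st coordinate, so that $f$ becomes $(f,t)$.

An element of $\mathrm{GRW}^{op}_n(X)$ has two further data, which $\operatorname{scan}$ pulls back:

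* a *Dirac operator* $D$, that is, a fibrewise, odd, $A$-linear, symmetric first-order operator on $E$ with $[D,h]=-c(d_vh)$ for functions $h$;
* a smooth $g:M\to(0,\infty)$ such that each $[gDg,f_j]$ is bounded over compact subsets of $X$.

An element of $\mathrm{MT}_n(X)$ is a tuple $(U,V,E,s)$. Here $U\subset X$ is open, $V\subset U\times\mathbb R^n$ is a rank $d$ subbundle with the Euclidean metric, and $E$ is a Clifford bundle over $V$. Finally, $s$ is a smooth section of $V^\perp$ with $|s|\to\infty$ at $\overline U\setminus U$. The structure map replaces $s$ by $(s,t)$.

The map of spectra $\Lambda:\mathrm{MT}\to\mathrm{GRW}^{op}$ is given by
$$M_x=s(x)+V_x,\qquad D=-\sum_jc(v_j)\partial_{v_j},\qquad g=1.$$
Here $(v_j)$ is an orthonormal basis of $V_x$, the bundle $E$ is constant along $M_x$, and $M_x$ is empty for $x\notin U$.

### K-theory

A continuous field of Hilbert $A$-modules is generated by a fibrewise dense space of sections with continuous inner products [DD]. The field $L^2(M;E)$, with fibres $L^2(M_x;E)$, is generated by the compactly supported smooth sections over $M$. The *extension by zero* of a field on an open set $U$ is generated by its continuous sections with compact support in $U$.

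An operator family is *compact* if, for every $\delta>0$, it is locally within $\delta$ of a finite sum of operators $u\mapsto a\langle b,u\rangle$, with $a,b$ continuous sections.

An element of $\mathbb K(A)_n(X)$ is a *cycle* $(H,e,B)$, consisting of:

* a continuous field $H$;
* a linear action $e$ of $\mathbb R^n$ by odd skew-adjoint operators with $e(a)^2=-|a|^2$;
* a Fredholm family $B$ of odd, Real, regular self-adjoint operators anticommuting with $e$, whose resolvents $(B\pm i)^{-1}$ preserve continuous sections.

All our cycles will have compact resolvents, which implies the Fredholm condition. Recall that a closed, densely defined symmetric operator $B$ is regular and self-adjoint exactly when both $B\pm i$ are surjective [L, Chapter 9].

Let $\mathbb S(V)$ be the exterior algebra of $V$, and let $\mathbb S_n=\mathbb S(\mathbb R^n)$. Put $e(a)=a\wedge{}-\iota_a$ and $\epsilon(a)=a\wedge{}+\iota_a$, where $\iota_a$ is contraction. Then
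$$e(a)^2=-|a|^2,\qquad\epsilon(a)^2=|a|^2,\qquad e(a)\epsilon(b)=-\epsilon(b)e(a).$$
Tensor products are graded, so odd operators on different factors anticommute.

The structure map $\operatorname{bott}$ of $\mathbb K(A)$ sends $(H,e,B)$ to the field $H\otimes\mathbb S_1$, with extra Clifford generator $e(1)$ and operator $B+\epsilon(t)$, extended by zero.

The two indices are
$$\operatorname{ind}_n(M,E,D,g)=\big(L^2(M;E\otimes\mathbb S_n),\ e,\ gDg+\epsilon(f)\big),$$
$$\operatorname{topind}_n(U,V,E,s)=\big(E\otimes\mathbb S(V^\perp),\ c\oplus e,\ \epsilon(s)\big).$$
In the first we take the fibrewise closure of the operator. In the second, $v+a\in V\oplus V^\perp$ acts by $c(v)+e(a)$, and we extend by zero from $U$.

**Theorem** (Ebert).

1. The maps $\operatorname{ind}_n$ are well defined and form a weak map $\mathrm{GRW}^{op}\to\mathbb K(A)$. The map $\operatorname{ind}_0$ is the ordinary family index.
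2. The maps $\operatorname{topind}_n$ form a weak map, and $\operatorname{ind}_n\circ\Lambda_n\simeq\operatorname{topind}_n$ for all $n$.
3. The forgetful map $\mathrm{GRW}^{op}\to\mathrm{GRW}$ is a levelwise weak equivalence, and $\Lambda$ is a stable equivalence.

Write $\tau_n:|\mathcal F_n|\to\Omega^{\infty-n}|\mathcal F|=\operatorname{hocolim}_k\Omega^{k-n}|\mathcal F_k|$ for the canonical map. Let $\mathrm{PT}_n$ be $\tau_n$ followed by a homotopy inverse of $\Omega^{\infty-n}\Lambda$.

**Corollary.** The maps $\tau_n\circ\operatorname{ind}_n$ and $(\Omega^{\infty-n}\operatorname{topind})\circ\mathrm{PT}_n$ are weakly homotopic. That is, they are homotopic on every finite complex mapping to $|\mathrm{GRW}^{op}_n|$.

**The sign.** In [E1] the convention is $[D,h]=+c(d_vh)$. Replacing $c$ by $-c$ passes between the conventions, so the same operators are covered. The computation in [E1] ends with $(E,-c)$, which is identified with $(E,c)$ by the grading operator. For trivially graded $A$ this is an isomorphism, and the theorem holds with either convention.

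In general the grading operator is not $A$-linear, and the sign matters. For example, take $d=n=1$ and $A=E=\mathrm{Cl}^{1,0}$, with $c$ left multiplication. The cycles $(E,\pm c,0)$ represent $\pm1\in KK(\mathrm{Cl}^{1,0},\mathrm{Cl}^{1,0})=\mathbb Z$. Our convention makes the statement hold for every $A$.

## 3. The analysis

**Lemma 1.** Let $\Gamma$ be a dense linear subspace of a Hilbert C\*-module $\mathcal H$, and let $T:\Gamma\to\Gamma$ be symmetric. Let $\mathcal J$ be a set of bounded self-adjoint operators preserving $\Gamma$. Suppose that:

* each $TJ$, for $J\in\mathcal J$, extends to an adjointable operator;
* $C=\sup_{J\in\mathcal J}\|[T,J]\|$ is finite;
* each $v\in\Gamma$ lies in the closure of $\{Jv:J\in\mathcal J\}$.

Then both $(T\pm i)\Gamma$ are dense.

*Proof.* Replace $T$ by its closure; its domain contains each $J\mathcal H$. For real $\lambda\ne0$, symmetry gives
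$$\langle(T+i\lambda)u,(T+i\lambda)u\rangle=\langle Tu,Tu\rangle+\lambda^2\langle u,u\rangle.$$
Hence the range of $T+i\lambda$ is the closure of $(T+i\lambda)\Gamma$.

Take $\lambda=\pm2(C+1)$. For $J\in\mathcal J$ put
$$L=(T-i\lambda)J,\qquad R=(1+L^*L)^{-1/2}.$$
Then $\|R\|\le1$ and $\|LR\|\le1$. Since $L^*L\ge\lambda^2J^2$, we also have $\|RJ\|\le1/|\lambda|$. Given $v\in\Gamma$, set
$$u=LR^2Jv.$$
Then $\|u\|\le\|v\|/|\lambda|$ and $L^*u=Jv-R^2Jv$. As $(T+i\lambda)J=L^*+[T,J]$, we obtain
$$\|(T+i\lambda)Ju-Jv\|\le\|R^2Jv\|+C\|u\|\le\tfrac12\|v\|.$$

Let $Jv$ approach $v$. It follows that the quotient map $\mathcal H\to\mathcal H/\operatorname{ran}(T+i\lambda)$ has norm at most $\frac12$, so the quotient is zero. Thus $T+i\lambda$ has an inverse of norm at most $1/|\lambda|$. It differs from $T\pm i$ by a scalar of modulus $|\lambda|-1$, so a Neumann series inverts $T\pm i$. ∎

**Proposition 2.** For every element of $\mathrm{GRW}^{op}_n(X)$, the fibrewise closures of $B=gDg+\epsilon(f)$ are regular and self-adjoint, and their resolvents are compact families.

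*Proof.* Fix a compact set $K\subset X$. Let $\Gamma$ be the space of compactly supported smooth sections of $E\otimes\mathbb S_n$, modulo those vanishing over $K$. Fibre integration gives it a $C(K,A)$-valued inner product. Its completion $\mathcal H$ is the module of continuous sections of $L^2(M;E\otimes\mathbb S_n)$ over $K$. Write
$$\|u\|_B=\|(B\pm i)u\|\ge\max(\|u\|,\|Bu\|).$$

*Step 1: smoothing operators.* Choose a locally finite family of real functions $\phi_\alpha\in C_c^\infty(M)$ with $\sum\phi_\alpha^2=1$. Take each to be supported in a chart $X_\alpha\times\mathbb R^d$, with coordinates $(x,y)$, in which $\pi$ is the projection and the bundle is unitarily trivial. Absorb the square root of the volume density into the trivialisation.

Translations in $y$ are now isometric. For a continuous endomorphism-valued kernel $k$, compactly supported in $z$, the triangle inequality gives
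$$\Big\|\int k(x,y,z)\,w(x,y-z)\,dz\Big\|\le\|w\|\int\sup_{x,y}\|k(x,y,z)\|\,dz.\tag{1}$$

Let $\rho\ge0$ be an even smooth function of integral one, supported in the unit ball. For $0<\delta\le1$, let $S_\delta$ be convolution in $y$ with $\rho_\delta(z)=\delta^{-d}\rho(z/\delta)$. Let $\mathcal J$ consist of the operators
$$J=\sum_{\alpha\in I}\phi_\alpha S_\delta\phi_\alpha,\qquad I\text{ finite}.$$
They are symmetric and preserve $\Gamma$. Let $T$ be any fibrewise first-order operator.

**(a)** *The operators $J$ and $TJ$ are compact on $\mathcal H$.*

Each summand has a smooth compactly supported integral kernel. Every endomorphism of a finitely generated projective module has finite rank. So this kernel is a uniform limit, with supports in a fixed compact set, of finite sums of kernels $a(x,y)\langle b(x,y'),\cdot\rangle$. These give finite-rank operators, which converge in norm by (1).

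**(b)** *For each $\phi=\phi_\alpha$, the norm of $[T,\phi S_\delta\phi]$ is bounded independently of $\delta$.*

Write $T=\sum a_j\partial_j+b$. The terms involving $b$ or $[T,\phi]$ are bounded because $\|S_\delta\|\le1$. For the others, integration by parts gives
$$[a_j\partial_j,S_\delta]w(x,y)=\int\partial_{z_j}\Big(\rho_\delta(z)\big(a_j(x,y)-a_j(x,y-z)\big)\Big)w(x,y-z)\,dz.$$
For $(x,y)\in\operatorname{supp}\phi$, this kernel is $O(\delta^{-d})$ and supported in $|z|\le\delta$. Apply (1).

*Step 2: for every $\theta>0$ there is $J\in\mathcal J$ with*
$$\|u-Ju\|\le\theta\|u\|_B\qquad\text{for all }u\in\Gamma.\tag{2}$$

Write $\epsilon(f)=\sum f_j\epsilon_j$. Then
$$B^2=(gDg)^2+|f|^2+\sum_j[gDg,f_j]\epsilon_j.$$
The last term is bounded over $K$, so $\big\||f|u\big\|\le C\|u\|_B$. Given $r>0$, properness lets us choose $I$ with $\sum_I\phi_\alpha^2=1$ on $\{\pi\in K,\ |f|\le r\}$. Then $0\le1-\sum_I\phi_\alpha^2\le|f|/r$ over $K$, and hence
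$$\Big\|u-\sum_I\phi_\alpha^2u\Big\|\le\frac Cr\|u\|_B.\tag{3}$$

In a chart, the Clifford relations give $B^2=-\sum\partial_ih^{ij}\partial_j+B_1$. Here $(h^{ij})$ is a positive definite matrix of real functions and $B_1$ has order at most one. For $w=\phi_\alpha u$ we get
$$\sum_{i,j}\langle\partial_iw,h^{ij}\partial_jw\rangle=\langle Bw,Bw\rangle-\langle w,B_1w\rangle.$$
The left side dominates a positive multiple of $\sum_j\langle\partial_jw,\partial_jw\rangle$. So $m=\sum_j\|\partial_jw\|$ satisfies
$$m^2\le C_\alpha\big(\|Bw\|^2+m\|w\|+\|w\|^2\big).$$
Since $[B,\phi_\alpha]$ is bounded, this gives $m\le C'_\alpha\|u\|_B$. The fundamental theorem of calculus gives $\|w-S_\delta w\|\le\delta m$. Therefore
$$\Big\|\sum_I\phi_\alpha^2u-Ju\Big\|\le C_I\,\delta\,\|u\|_B.\tag{4}$$
Choosing first $r$ and then $\delta$ in (3) and (4) proves (2).

*Step 3: both $(B\pm i)\Gamma$ are dense.* Choose a smooth $\chi:\mathbb R^n\to[0,1]$ equal to one on the unit ball and supported in the open ball of radius two. Put $\chi_r=\chi(f/r)$. The condition on $g$ gives $\|[B,\chi_r]\|=O(1/r)$.

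The operator $T_r=\chi_{2r}B\chi_{2r}$ is symmetric. Over $K$, its support meets only finitely many of the sets $\operatorname{supp}\phi_\alpha$. By (a), (b) and (2), Lemma 1 applies to it.

Given $v\in\Gamma$, we can thus choose $u_r\in\Gamma$ with $\|(T_r\pm i)u_r-v\|\le1/r$. Then $\|u_r\|\le\|v\|+1/r$. Since $\chi_rv=v$ for large $r$,
$$(B\pm i)\chi_ru_r=\chi_r(T_r\pm i)u_r+[B,\chi_r]u_r\longrightarrow v.$$

*Conclusion.* Taking $K$ to be a point, Step 3 shows that each fibrewise closure is regular and self-adjoint. For general $K$, the fibrewise resolvents are contractions taking the dense subspace $(B\pm i)\Gamma$ into $\Gamma$. So they preserve $\mathcal H$, and they are adjoint to each other. By (2), $(B\pm i)^{-1}$ is a norm limit of the operators $J(B\pm i)^{-1}$, which are compact by (a). ∎

## 4. The index theorem

Both homotopies we need come from the following observation.

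**Lemma 3.** Let $z\cong z_0\oplus z'$ be an isomorphism of cycles with compact resolvents. Suppose that $z'=(H',e,B')$ satisfies $\|B'_xu\|\ge\|u\|$ for all $x$ and all $u\in\operatorname{dom}B'_x$. Then there is a concordance from $z_0$ to $z$. It is natural in these data, and zero wherever they are zero.

*Proof.* Over $X\times(0,\infty)$ consider $(H',e,B'/t)$. Its resolvents are $C_0$-functions of $B'$ that depend norm-continuously on $t$. By Stone–Weierstrass, such a function is a uniform limit of polynomials without constant term in $(B'\pm i)^{-1}$. So the resolvents are compact families. They have norm at most $t$, so they remain compact after extension by zero to $X\times\mathbb R$.

Add the constant cycle $z_0$. For $t>0$, identify the resulting fibres with those of $z$ by the given isomorphism. The resulting cycle is $z_0$ at $t=0$ and $z$ at $t=1$. ∎

### Proof of part 1

The operator $gDg+\epsilon(f)$ is odd and Real, and anticommutes with $e$. By Proposition 2 it defines a cycle. The construction commutes with pullback.

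The isomorphism $\mathbb S_{n+1}\cong\mathbb S_n\otimes\mathbb S_1$ identifies $\operatorname{ind}_{n+1}\circ\operatorname{scan}$ with $\operatorname{bott}\circ\operatorname{ind}_n$. Indeed, both have operator $gDg+\epsilon(f,t)$, and both fields are generated by compactly supported sections over $M\times\mathbb R$. Lemma 3 with $z'=0$ gives the required homotopy.

For $n=0$, the map $\pi$ is a bundle of closed manifolds and there is no condition on $g$. Deforming $g$ linearly to $1$ gives $(L^2(M;E),D)$, the ordinary family index. ∎

### Proof of part 2

Let $\zeta=(U,V,E,s)\in\mathrm{MT}_n(X)$. We first work over a point of $U$, which we omit from the notation. Choose an orthonormal basis $(v_j)$ of $V$. Write $c_j,e_j,\epsilon_j$ for $c(v_j),e(v_j),\epsilon(v_j)$, and put
$$F=E\otimes\mathbb S_n,\qquad F_0=E\otimes\mathbb S(V^\perp)\subset F.$$

The fibre of $\operatorname{topind}_n\zeta$ is $F_0$. The fibre of $\operatorname{ind}_n\Lambda_n\zeta$ is $L^2(V)\otimes F$, with operator
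$$B=-\sum_jc_j\partial_j+\epsilon(y)+\epsilon(s),\qquad y\in V.$$
The operators $\sigma_j=c_j\epsilon_j$ are commuting, even, self-adjoint involutions, and
$$B^2=(-\Delta+|y|^2-d)+\sum_j(1-\sigma_j)+|s|^2.\tag{5}$$

For $I\subset\{1,\dots,d\}$ put $\sigma_I=\prod_{j\in I}\sigma_j$, and let
$$p=\prod_j\frac{1+\sigma_j}{2}=2^{-d}\sum_I\sigma_I.$$
This is the orthogonal projection onto
$$\{w\in F:(c(v)+\epsilon(v))w=0\text{ for all }v\in V\}.$$
In particular, it does not depend on the basis.

The module $F$ is the orthogonal sum of the $2^d$ submodules $\sigma_IF_0=E\otimes(v_I\wedge\mathbb S(V^\perp))$, and $p\sigma_I=p$. Hence $2^{d/2}p$ maps $F_0$ isometrically onto $pF$. Let $\gamma$ be the positive multiple of $\exp(-|y|^2/2)$ of $L^2$-norm one. Then
$$W:F_0\to L^2(V)\otimes F,\qquad Ww=2^{d/2}\,\gamma\otimes pw\tag{6}$$
is an even, Real, adjointable isometry. Its range projection is $P=q\otimes p$, where $q$ is the projection onto $\gamma$.

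*$W$ intertwines the Clifford actions.* Every $e(a)$ commutes with $p$. For $a\in V^\perp$ it also preserves $F_0$, so $e(a)W=We(a)$. On $F_0$ we have $e_j=\epsilon_j$, because contraction with $v_j$ vanishes there. So for $w\in F_0$,
$$e_jpw=p\epsilon_jw=p\sigma_j\epsilon_jw=pc_jw.$$
Thus $e(v)W=Wc(v)$ for $v\in V$.

*$W$ intertwines the operators.* We have $\partial_j\gamma=-y_j\gamma$, and $\epsilon(s)$ commutes with $p$. Therefore
$$BWw=2^{d/2}\gamma\,\big(c(y)+\epsilon(y)+\epsilon(s)\big)pw=W\epsilon(s)w.$$

*The complement is invertible.* The $F$-valued Schwartz functions form a core for $B$, by cutting off, and $P$ preserves this core. Since $B$ is symmetric and preserves the range of $P$, it commutes with $P$.

In the Hermite basis, $-\Delta+|y|^2-d$ is diagonal with eigenvalues in $\{0,2,4,\dots\}$, and its kernel is spanned by $\gamma$. Also $\sum_j(1-\sigma_j)\ge2(1-p)$. So on the core, (5) gives
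$$B^2\ge2(1-q)+2(1-p)\ge2(1-P).$$
Hence $\|Bu\|\ge\|u\|$ on $\operatorname{dom}B\cap\ker P$.

Now let the point vary. In local trivialisations over $U$, the map $W$ is a smooth bundle map tensored with the fixed function $\gamma$. So $W$ and $W^*$ preserve continuous sections over $U$. They are contractions, so they also preserve continuous sections of the extensions by zero. We obtain a natural decomposition
$$\operatorname{ind}_n\Lambda_n\zeta\ \cong\ \operatorname{topind}_n\zeta\ \oplus\ (\ker P,e,B).$$

Both summands inherit compact resolvents from Proposition 2. Lemma 3 gives $\operatorname{ind}_n\circ\Lambda_n\simeq\operatorname{topind}_n$. Finally, $\operatorname{topind}$ is a weak map because $\operatorname{ind}\circ\Lambda$ is one. ∎

## 5. The equivalences

We now prove part 3 and the Corollary.

### Forgetting the operator

Dirac operators exist: patch local ones with a partition of unity and take the symmetric part. The function $g=(1+|d_vf|^2)^{-1/4}$ is admissible, since $[gDg,f_j]=-g^2c(d_vf_j)$.

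The conditions on $(D,g^2)$ are preserved by convex combinations with coefficients in $C^\infty(X)$. So any germ of a choice along a closed subset of $X$ extends over $X$. By the lifting criterion, $\mathrm{GRW}^{op}_n\to\mathrm{GRW}_n$ is a weak equivalence. From now on we forget $D$ and $g$.

### Zooming

For $n\le k$, let $\Psi_n^k\subset\mathrm{GRW}_n$ be the subsheaf on which $M\subset X\times\mathbb R^k$. For $n=k$, properness just says that $M$ is closed.

**Lemma 4.** The map $\Lambda_k:\mathrm{MT}_k\to\Psi_k^k$ is a weak equivalence.

*Proof.* Let $(M,E)\in\Psi_k^k(X)$ come from $\mathrm{MT}_k$ over an open neighbourhood $O$ of a closed set $Y$. We deform it into the image of $\Lambda_k$ in three steps, each stationary near $Y$. This verifies the lifting criterion. The parameter $t$ runs through $[0,1]$; concordances are obtained by composing with a smooth map $\mathbb R\to[0,1]$.

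*Make the metric Euclidean.* Let $a$ be the positive automorphism of $T_vM$ that is an isometry from the Euclidean metric to the given one. Pull back the metric and $c$ along $1-t+ta$.

*Remove the fibres without a good nearest point.* Let $U$ be the set of $x$ for which $|y|^2$ has a unique minimum point $s(x)$ on $M_x$, and this minimum is nondegenerate. Since $M$ is closed and $\pi$ is a submersion, minimum points of nearby fibres converge to $s(x)$. The implicit function theorem then shows that $U$ is open and $s$ is smooth. Also, $U$ contains the closed set $Z=\{x:0\in M_x\}$.

Choose a smooth $h:X\to[0,1]$ supported in $O\cup U$ and equal to one near $Y\cup Z$. Put $h_t=1-t+th$, and consider
$$\{(x,t,y):h_t(x)\,y\in M_x\}.$$
This set is closed. Where $h_t(x)=0$ its fibre is empty, since $x\notin Z$. Elsewhere it is a smooth family of dilates of $M_x$, to which we pull back $E$.

After this deformation we may assume $U=\pi(M)$. Closedness of $M$ then forces $|s|\to\infty$ at $\overline U\setminus U$.

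*Zoom in on the nearest point.* For $x\in U$ put
$$M_{x,t}=s(x)+t^{-1}\big(M_x-s(x)\big)\quad(t>0),\qquad M_{x,0}=s(x)+T_{s(x)}M_x.$$
Near $(x,s(x))$, write $M$ as the zero set of a fibrewise submersion $\Phi$. Near any point with $t=0$, the new family is the zero set of $t^{-1}\Phi(x,s+t(y-s))$. This function extends smoothly to $t=0$ and has surjective $y$-derivative. So over $U\times[0,1]$ the family is a closed submanifold, and its projection is a submersion.

Every $y\in M_{x,t}$ satisfies $|y|\ge|s(x)|$. For $t>0$ this holds because $(1-t)s+ty\in M_x$ has norm at least $|s|$. For $t=0$ it holds because $s\perp T_sM_x$. Hence the family is closed over all of $X\times[0,1]$.

The map $y\mapsto s+t(y-s)$ to $M_x$ matches points that have the same tangent plane in $\mathbb R^k$. So we can pull back the Clifford bundle along it. At $t=0$ we obtain $\Lambda_k(U,s^*T_vM,s^*E,s)$. ∎

### Cofinality

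Let $b$ be the $(n+1)$st standard basis vector. We claim that $\operatorname{scan}$ is homotopic to the translation map $M\mapsto M+tb$.

To see this, interpolate linearly between the identity of $\mathbb R^\infty$ and the map inserting $0$ as the $(n+1)$st coordinate. Each interpolating map $\ell$ is injective and fixes the first $n$ coordinates. Take $\ell(M)+tb$, transporting the metric and Clifford bundle along $\ell$. Properness holds up to $t=\pm\infty$, because $M$ is compact over compact subsets of $X\times\mathbb R^n$. This proves the claim.

So we may compute stable homotopy groups using translation. It gives maps $\Psi_n^k\to\Omega\Psi_{n+1}^k$ for $n<k$, which commute with the inclusions in $k$. By compactness of spheres and cylinders, $\pi_*\mathrm{GRW}_n=\operatorname{colim}_k\pi_*\Psi_n^k$. The pairs $(k,k)$ are cofinal among the pairs $n\le k$. Therefore
$$\pi_j\mathrm{GRW}=\operatorname*{colim}_{n\le k}\pi_{j+n}\Psi_n^k=\operatorname*{colim}_k\pi_{j+k}\Psi_k^k\cong\operatorname*{colim}_k\pi_{j+k}\mathrm{MT}_k=\pi_j\mathrm{MT}.$$
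The isomorphism is induced by $\Lambda$, by Lemma 4. It respects the colimit systems because $\Psi_k^k\to\Omega\Psi_{k+1}^{k+1}$ sends $s+V$ to $(s,t)+V$. This proves part 3. ∎

### Proof of the Corollary

For a finite complex $Y$,
$$[Y,\Omega^{\infty-n}|\mathcal F|]=\operatorname*{colim}_k\,[Y,\Omega^{k-n}|\mathcal F_k|].$$
A weak map induces a map of these colimits that depends only on the pointed homotopy classes of its components. In particular, it does not matter which homotopies, or which strictification, are used to define $\Omega^{\infty-n}\operatorname{topind}$.

For $v:Y\to|\mathrm{GRW}^{op}_n|$, parts 1–3 now give
$$[\tau_n\operatorname{ind}_nv]=\operatorname{ind}_*[\tau_nv]=\operatorname{ind}_*\Lambda_*[\mathrm{PT}_nv]=\operatorname{topind}_*[\mathrm{PT}_nv].\qquad∎$$

Bott periodicity has not been used. As in [E1], it tells us in addition that $\tau_n$ is an equivalence for $\mathbb K(A)$, so the Corollary determines $\operatorname{ind}_n$ itself up to weak homotopy.
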